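\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\allowdisplaybreaks[3]

\begin{document}

\title{A Short Proof of Resonance for Exponential\\
Sums Attached to Maass Forms for $\mathrm{SL}(n,\mathbb Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the resonance theorem of Ernvall-Hyt\"onen,
J\"a\"asaari and Vesalainen for Maass forms for $\mathrm{SL}(n,\mathbb Z)$,
and correct its statement in two places. The asymptotic expansion of the
Voronoi kernel is not needed: in every rank, two terms of Stirling's formula
and Euler's integral for the $\Gamma$-function suffice. An $\Omega$-result
for short sums of coefficients follows.
\end{abstract}

\section{Introduction}

\subsection{Resonances and the Voronoi kernel}

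Let $\psi$ be a Maass cusp form for $\mathrm{SL}(n,\mathbb Z)$,
$n\geqslant2$, with Fourier coefficients $A(m_1,\ldots,m_{n-1})$. The
oscillation of these coefficients can be probed with the short sums
\[
\sum_{M\leqslant m\leqslant M+\Delta}A(m,1,\ldots,1)\,w(m)\,e(m\alpha),
\]
where $w$ is a smooth weight. At the frequencies
$\alpha=d^{1/n}M^{1/n-1}$, $d\in\mathbb Z_+$, such a sum resonates: it has a
main term proportional to $A(1,\ldots,1,d)$. Ernvall-Hyt\"onen found this
for $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$ (see \cite{EH2,EH3}), and
Ernvall-Hyt\"onen, J\"a\"asaari and Vesalainen \cite{EJV} treated all $n$.
Resonances of long non-linear sums were obtained by Iwaniec, Luo and Sarnak
\cite{ILS}, by Ren and Ye \cite{RY}, and, in the extended Selberg class, by
Kaczorowski and Perelli \cite{KP}.

Most of the work in \cite{EJV} and \cite{RY} goes into expanding the kernel
of the Voronoi summation formula to arbitrary order. Following Ivi\'c
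\cite{Ivic} and Li \cite{Li}, one reduces the $\Gamma$-factors recursively
to simpler ones, sums series of residues to get $J$-Bessel functions, and
inserts the asymptotics of these. Such expansions go back at least to
Chandrasekharan and Narasimhan \cite{CN}. They can also be derived from
inverse factorial expansions and the Cahen--Mellin integral \cite{PK}, or
from stationary phase in $n-1$ variables, as was done by Qi \cite{Qi}. By
any of these routes, the number of terms needed to make the remainder
summable over the dual variable grows with $n$.

\subsection{The results and the method}

Our main purpose is to give a direct proof of the following theorem.

\begin{theorem}\label{resonance}
Fix $\varepsilon,\eta\in\mathbb R_+$ and $d\in\mathbb Z_+$. Suppose that
$M\geqslant1$ and $M^{1-1/n+\varepsilon}\ll\Delta\leqslant\eta M$, and that
$w$ is a smooth function which vanishes outside $[M,M+\Delta]$ and satisfies
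$w^{(\nu)}\ll_\nu\Delta^{-\nu}$ for all $\nu\geqslant0$. Then
\begin{align*}
&\sum_{M\leqslant m\leqslant M+\Delta}A(m,1,\ldots,1)\,w(m)\,
e\!\left(\frac{d^{1/n}\,m}{M^{1-1/n}}\right)\\
&\quad=\frac1{\sqrt n}\,e\!\left(\frac{1-n}8\right)
\sum_{d\leqslant r\leqslant d(1+\eta)^{n-1}}
\frac{A(1,\ldots,1,r)}{r^{1/2-1/(2n)}}\\
&\qquad\cdot\int\limits_M^{M+\Delta}w(x)\,
e\!\left(\frac{d^{1/n}\,x}{M^{1-1/n}}-n\,(rx)^{1/n}\right)
x^{1/(2n)-1/2}\,\mathrm dx
+O\bigl(\Delta\,M^{-1/2-1/(2n)}\bigr).
\end{align*}
In particular, if $\eta<\eta_0:=(1+1/d)^{1/(n-1)}-1$, then only the term
$r=d$ occurs.
\end{theorem}

This is Theorem 1 of \cite{EJV}, with the same range, weights and error
term, but with two corrections. (We always refer to the arXiv version of May
2014.) First, the constant is printed there as $e((n+3)/8)$, which is right
only for $n\equiv3\pmod4$. Second, only the term $r=d$ appears there, so the
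hypothesis $\Delta\ll M$ has to be read with a small enough implicit
constant. Both corrections are necessary, as the remarks closing Sections
\ref{resonance-section} and \ref{omega-section} show.

The proof rests on one observation: the error in Stirling's formula should
be estimated after the kernel has been integrated against the test function.
The Mellin transform of the test function cuts the line of integration off
at height $M^{1/n}$. Absolute values therefore bound the whole sum by
$\Delta\,M^{1/n-1/2}$, and each term of Stirling's formula that is taken out
saves a factor $M^{1/n}$. So two terms are enough, whatever $n$ is, and
these two are Mellin transforms of plain exponentials. The argument has one
contour shift, which crosses no poles. It uses no Bessel functions,
recursion, expansion to arbitrary order or stationary phase. In return it
does not produce the full expansion of the kernel
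\cite[Theorem 10]{EJV}, which the results here do not need.

The individual tools are classical. Trading many $\Gamma$-factors for one
and inverting by the Cahen--Mellin integral is the method of \cite{PK}.
Using only the beginning of Stirling's formula on a truncated line is
familiar from truncated Voronoi identities, such as that of Friedlander and
Iwaniec \cite{FI}, where the cut-off is sharp and the integrals are
evaluated by stationary phase. Our contribution is to combine the two for a
smooth weight.

The same proof gives the non-linear resonance of \cite[Theorem 4]{EJV},
where the factor $n$ in the phase is missing.

\begin{theorem}\label{nonlinear}
Under the hypotheses of Theorem \ref{resonance}, for any fixed $\eta$,
\begin{align*}
&\sum_{M\leqslant m\leqslant M+\Delta}A(m,1,\ldots,1)\,w(m)\,
e\bigl(n\,(dm)^{1/n}\bigr)\\
&\quad=\frac{A(1,\ldots,1,d)}{d^{1/2-1/(2n)}\sqrt n}\,
e\!\left(\frac{1-n}8\right)
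\int\limits_M^{M+\Delta}w(x)\,x^{1/(2n)-1/2}\,\mathrm dx
+O\bigl(\Delta\,M^{-1/2-1/(2n)}\bigr).
\end{align*}
\end{theorem}

We also recover the $\Omega$-result \cite[Theorem 5]{EJV}. It is stated
there for lengths $o(M^{1/2-\vartheta-\varepsilon})$, where $\vartheta$ is
an exponent towards the Ramanujan conjecture. No such exponent enters below.

\begin{theorem}\label{omega}
Fix $d$ with $A(1,\ldots,1,d)\neq0$. For every large $M$ and every integer
$H$ with $1\leqslant H\leqslant\frac12\,d^{-1/n}M^{1-1/n}$, there is an
integer $N\in[M,2M]$ such that
\[
\sum_{N\leqslant m<N+H}A(m,1,\ldots,1)\gg H\,M^{1/(2n)-1/2}.
\]
\end{theorem}

\section{Notation}

We use $e(x)=e^{2\pi ix}$, $s=\sigma+it$ and $\langle t\rangle=1+|t|$.
Complex powers take their principal values, and $\int_{(\sigma)}$ is taken
upwards along a vertical line. Implicit constants may depend on $\psi$, $d$,
$\varepsilon$ and $\eta$. They depend on a weight function only through the
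constants in the bounds assumed for its derivatives. We abbreviate
\[
a(m)=A(m,1,\ldots,1),\qquad b(m)=A(1,\ldots,1,m),
\]
\[
\alpha=d^{1/n}M^{1/n-1},\qquad\beta=\frac12-\frac1{2n},\qquad
z=n\,(s-\beta),
\]
so that $z-\frac12=n\,(s-\frac12)$. To
$f\in C_{\mathrm c}^\infty(\mathbb R_+)$ we attach
\[
F(s)=\int\limits_0^\infty f(x)\,x^{-s}\,\mathrm dx,
\]
an entire function of rapid decay in vertical strips.

\section{Facts about the Godement--Jacquet $L$-function}

All we need about $\psi$ is the following standard information (see
\cite[Chapter 12]{Goldfeld} and \cite[Chapter 5]{IK}). The series
$L(s)=\sum a(m)\,m^{-s}$ and $\widetilde L(s)=\sum b(m)\,m^{-s}$ converge
absolutely for $\sigma>1$. They extend to entire functions of polynomial
growth in vertical strips, and
\begin{equation}\label{functional-equation}
L(1-s)=\gamma(s)\,\widetilde L(s),\qquad
\gamma(s)=\pi^{n/2-ns}\prod_{\ell=1}^n
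\frac{\Gamma\bigl((s-\widetilde\lambda_\ell)/2\bigr)}
{\Gamma\bigl((1-s-\lambda_\ell)/2\bigr)}.
\end{equation}
Here $\sum\lambda_\ell=\sum\widetilde\lambda_\ell=0$ and
$\Re\widetilde\lambda_\ell\leqslant\frac12$. In particular, $\gamma$ has no
pole on the line $\sigma=2$.

This is the functional equation used in \cite{EJV}. For odd forms, which
exist only for even $n$, the argument of each $\Gamma$-function increases by
$\frac12$ and $\gamma$ acquires a factor $i^n$. We shall see that this makes
no difference.

\section{Two classical tools}

For functions of $t$, write $u\simeq v$ if
\[
u/v=1+C^\pm\,t^{-1}+O(t^{-2})\qquad\text{as }t\longrightarrow\pm\infty
\]
for some constants $C^\pm$. This equivalence relation respects products and
quotients. Stirling's formula with two terms \cite[(5.11.8)]{DLMF} then
reads as follows.

\begin{theorem}\label{stirling}
For fixed $\mu\in\mathbb C$ and fixed real $q\neq0$,
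\[
\Gamma(\mu+iqt)\simeq\sqrt{2\pi}\,(iqt)^{\mu+iqt-1/2}\,e^{-iqt}.
\]
\end{theorem}

The second tool is a boundary case of the Cahen--Mellin integral. For
$j\in\{0,1\}$, $r\in\mathbb Z_+$ and
$f\in C_{\mathrm c}^\infty(\mathbb R_+)$, put
\begin{align*}
\gamma_j^\pm(s)&=n\,\Gamma(z-j)\,(\pm2\pi in)^{j-z},\\
I_j^\pm(r)&=\int\limits_0^\infty f(x)\,(rx)^{-\beta-j/n}\,
e\bigl(\mp n\,(rx)^{1/n}\bigr)\,\mathrm dx.
\end{align*}

\begin{lemma}\label{euler}
We have
\[
\frac1{2\pi i}\int\limits_{(2)}F(s)\,\gamma_j^\pm(s)\,r^{-s}\,\mathrm ds
=I_j^\pm(r).
\]
\end{lemma}

\begin{proof}
On $\sigma=2$ we have $\Re z=(3n+1)/2>j$. For $\Re\omega>0$, Euler's
integral gives
\[
\int\limits_0^\infty y^{-\beta-j/n}\exp(-\omega y^{1/n})\,y^{s-1}\,\mathrm dy
=n\,\Gamma(z-j)\,\omega^{j-z}.
\]
Invert this Mellin transform at $y=rx$ and integrate against $f(x)$. The
result is the asserted identity with $\omega$ in place of $\pm2\pi in$. Now
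let $\omega\longrightarrow\pm2\pi in$ along the circle $|\omega|=2\pi n$.
Dominated convergence applies, because $F$ decays rapidly,
$\omega^{j-z}\ll e^{\pi n|t|/2}$ and
$\Gamma(z-j)\ll\langle t\rangle^{3n/2}\,e^{-\pi n|t|/2}$.
\end{proof}

\section{A two-term summation formula for $\mathrm{SL}(n,\mathbb Z)$}

The next statement takes the place of both the Voronoi formula and the
expansion of its kernel.

\begin{theorem}\label{summation}
Let $M\geqslant1$ and $\Delta\ll M$. Suppose that $f$ is smooth, vanishes
outside $[M,M+\Delta]$, and satisfies $f^{(\nu)}\ll_\nu M^{\nu(1/n-1)}$ for
all $\nu\geqslant0$. Then
\[
\sum_{m=1}^\infty a(m)\,f(m)
=\sum_{r=1}^\infty b(r)\sum_\pm
\bigl(c_0^\pm\,I_0^\pm(r)+c_1^\pm\,I_1^\pm(r)\bigr)
+O\bigl(\Delta\,M^{-1/2-1/n}\bigr),
\]
where $c_0^\pm=n^{-1/2}\,e(\pm(1-n)/8)$, and $c_1^\pm$ depend only on $\psi$.
\end{theorem}

\begin{proof}
We first compare $\gamma$ with $\gamma_0^\pm$ on the line $\sigma=2$. As
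$t\longrightarrow\pm\infty$, Theorem \ref{stirling} and
$\sum\lambda_\ell=\sum\widetilde\lambda_\ell=0$ give
\begin{align*}
\gamma(s)&\simeq\pi^{n/2-ns}\Bigl(\frac{it}2\Bigr)^{n(s-1)/2}
\Bigl(-\frac{it}2\Bigr)^{ns/2}e^{-int}
=e\Bigl(\mp\frac n8\Bigr)\Bigl(\frac{|t|}{2\pi}\Bigr)^{z-1/2}e^{-int},\\
\gamma_0^\pm(s)&\simeq n\sqrt{2\pi}\,(int)^{z-1/2}\,(\pm2\pi in)^{-z}\,e^{-int}
=\sqrt n\,e\Bigl(\mp\frac18\Bigr)
\Bigl(\frac{|t|}{2\pi}\Bigr)^{z-1/2}e^{-int}.
\end{align*}
(For an odd form the first line is multiplied by $i^n(\pm i)^n=1$.) Thus
$\gamma\simeq c_0^\pm\gamma_0^\pm$ in this direction, and both sides have
size $|t|^{3n/2}$. Since
\[
\frac{\gamma_1^\pm(s)}{\gamma_0^\pm(s)}=\frac{\pm2\pi in}{z-1}
=\pm\frac{2\pi}t+O(t^{-2}),
\]
a suitable multiple $c_1^\pm\gamma_1^\pm$ accounts for the term of relative
order $t^{-1}$. The functions with the opposite sign are exponentially
small, as $|\gamma_j^\mp|=e^{-\pi n|t|}\,|\gamma_j^\pm|$ for $\pm t>0$. All
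these functions are continuous on $\sigma=2$, so on the whole line
\begin{equation}\label{two-terms}
\gamma(s)=\sum_\pm\bigl(c_0^\pm\,\gamma_0^\pm(s)
+c_1^\pm\,\gamma_1^\pm(s)\bigr)+O\bigl(\langle t\rangle^{3n/2-2}\bigr).
\end{equation}

By Mellin inversion, a shift of the contour and
\eqref{functional-equation},
\[
\sum_{m=1}^\infty a(m)\,f(m)
=\frac1{2\pi i}\int\limits_{(-1)}F(s)\,L(1-s)\,\mathrm ds
=\frac1{2\pi i}\int\limits_{(2)}F(s)\,\gamma(s)\,\widetilde L(s)\,\mathrm ds.
\]
Insert \eqref{two-terms}. In the explicit terms we integrate the absolutely
convergent series $\widetilde L(s)$ termwise, and Lemma \ref{euler} gives
the series in the theorem.

For the remainder, put $T=M^{1/n}$. Integrating by parts $\nu$ times, we get
\[
F(s)=\frac1{(s-1)\cdots(s-\nu)}\int\limits_M^{M+\Delta}
f^{(\nu)}(x)\,x^{\nu-s}\,\mathrm dx
\ll_\nu\Delta\,M^{-2}\Bigl(\frac T{|t|}\Bigr)^\nu
\]
for $\sigma=2$ and $t\neq0$. Take $\nu=0$ when $|t|\leqslant T$ and $\nu=2n$
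otherwise. As $\widetilde L(2+it)\ll1$, the $O$-term in \eqref{two-terms}
contributes
\[
\ll\int\limits_{-\infty}^\infty|F(2+it)|\,\langle t\rangle^{3n/2-2}\,\mathrm dt
\ll\Delta\,M^{-2}\,T^{3n/2-1}=\Delta\,M^{-1/2-1/n}.\qedhere
\]
\end{proof}

\section{Proofs of the resonance theorems}\label{resonance-section}

It remains to discard the non-resonant terms. As in \cite{EJV}, this is a
matter of integrating by parts.

\begin{proof}[Proof of Theorem \ref{resonance}]
Since $\Delta^{-1}\ll M^{1/n-1}\asymp\alpha$, Theorem \ref{summation}
applies to $f(x)=w(x)\,e(\alpha x)$. The substitution $x=M+\Delta v$ gives
\[
I_j^\pm(r)=\Delta\int\limits_0^1g(v)\,e(\varphi(v))\,\mathrm dv,
\]
where $g$ is smooth and supported in $[0,1]$ with $g^{(\nu)}\ll_\nu1$, and
$\varphi'(v)=R\,p(v)$ with
\[
R=r^{1/n}\,\Delta\,M^{1/n-1}\gg r^{1/n}M^\varepsilon,\qquad
p(v)=\Bigl(\frac dr\Bigr)^{1/n}\mp\Bigl(1+\frac{\Delta v}M\Bigr)^{1/n-1}.
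\]
Each derivative of $p$ is bounded on $[0,1]$, uniformly in $r$, $M$ and
$\Delta$.

The quantity $(1+\Delta v/M)^{1/n-1}$ lies in the fixed interval
$[(1+\eta)^{1/n-1},1]$. The number $(d/r)^{1/n}$ lies in this interval
exactly when $d\leqslant r\leqslant d(1+\eta)^{n-1}$. Call a term resonant
if $r$ is in this range and the sign is the upper one. The numbers
$(d/r)^{1/n}$ accumulate only at $0$, so $|p(v)|\gg1$ uniformly over all the
other terms. For these, an integration by parts replaces $g$ by
$-(g/p)'/(2\pi iR)$, and $P$ such steps give
$I_j^\pm(r)\ll_P\Delta\,R^{-P}$. With a fixed integer
$P\geqslant\max(2n,1/\varepsilon)$, the non-resonant terms therefore total
\[
\ll\Delta\,M^{-1}\sum_{r=1}^\infty\frac{|b(r)|}{r^2}\ll\Delta\,M^{-1}.
\]

There are $O(1)$ resonant terms. Those with $j=1$ are trivially
$\ll\Delta\,M^{-\beta-1/n}=\Delta\,M^{-1/2-1/(2n)}$. Those with $j=0$ are
$c_0^+\,b(r)\,I_0^+(r)$, which are the stated main terms.
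\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
The function $f(x)=w(x)\,e(n\,(dx)^{1/n})$ also satisfies the hypotheses of
Theorem \ref{summation}. The preceding proof applies with
\[
p(v)=\bigl((d/r)^{1/n}\mp1\bigr)\,(1+\Delta v/M)^{1/n-1}.
\]
Now $|p(v)|\gg1$ unless $r=d$ and the sign is the upper one, and in that
case the phase vanishes identically.
\end{proof}

We remark that the terms $r>d$ in Theorem \ref{resonance} cannot be dropped
for any $\eta>\eta_0$, provided $b(d+1)\neq0$. To see this, decrease $\eta$
so that $d+1<d(1+\eta)^{n-1}<d+2$. Take $\Delta=\eta M$ and $w(x)=W(x/M)$,
where $W$ is a fixed smooth function supported in $[1,1+\eta]$ with
$W(1+\eta_0)\neq0$. For $r=d+1$, the integral in the theorem is
\[
M^{1-\beta}\int\limits_1^{1+\eta}W(u)\,u^{-\beta}\,
e\Bigl(M^{1/n}\bigl(d^{1/n}u-n\,(ru)^{1/n}\bigr)\Bigr)\,\mathrm du.
\]
Its only critical point, $u=1+\eta_0$, is non-degenerate. By stationary
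phase this expression is $\asymp M^{1-\beta-1/(2n)}=M^{1/2}$, whereas the
error term is $O(M^{1/2-1/(2n)})$.

\section{The $\Omega$-result}\label{omega-section}

We average over shifts, as in \cite{EJV}, but keep the smooth weight so that
there are no boundary terms.

\begin{proof}[Proof of Theorem \ref{omega}]
Let $\Delta=M^{1-2/(3n)}$ and $w(x)=W((x-M)/\Delta)$, where $W$ is a fixed
smooth function supported in $[0,1]$ with integral $1$. For
$0\leqslant h<H$, the weights $w(x-h)$ satisfy the hypotheses of Theorem
\ref{resonance} on $[M,M+2\Delta]$, uniformly in $h$ and with
$\eta=\eta_0/2$. The phase $\phi(x)=\alpha x-n\,(dx)^{1/n}$ has
$\phi'(M)=0$, so on this interval
\[
\phi(x)-\phi(M)\ll\Delta^2M^{1/n-2}=M^{-1/(3n)}.
\]
Hence, as $M\longrightarrow\infty$, uniformly in $h$,
\begin{equation}\label{shifted}
\sum_ma(m)\,w(m-h)\,e(\alpha m)=B\,(1+o(1)),
\end{equation}
where $B=c_0^+\,b(d)\,e(\phi(M))\,(dM)^{-\beta}\,\Delta$. Write $m=N+h$,
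multiply by $e(-\alpha h)$ and sum over $h$ to get
\[
\sum_Nw(N)\,e(\alpha N)\sum_{0\leqslant h<H}a(N+h)
=B\,\Biggl(\sum_{0\leqslant h<H}e(-\alpha h)+o(H)\Biggr).
\]
Since $\alpha H\leqslant\frac12$, the geometric sum has modulus
$\sin(\pi\alpha H)/\sin(\pi\alpha)\geqslant2H/\pi$. The right-hand side is
thus $\gg H\,\Delta\,M^{-\beta}$. As $\sum_N|w(N)|\ll\Delta$, the inner sum
on the left is $\gg H\,M^{-\beta}$ for some $N\in[M,M+\Delta]$.
\end{proof}

Finally, \eqref{shifted} with $h=0$ is an asymptotic formula with a non-zero
main term, so no other constant can replace $e((1-n)/8)$ in Theorem
\ref{resonance}. This value agrees with the asymptotics of the Bessel
functions of rank $n$ in \cite{Qi}. The value $e((n+3)/8)$ differs from it
by a sign and a complex conjugation. The sign comes from
\cite[Lemma 11]{EJV}, where moving the contour to the right should produce
minus the sum of the residues.

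\begin{thebibliography}{99}

\bibitem{CN} K. Chandrasekharan and R. Narasimhan, Functional equations with
multiple gamma factors and the average order of arithmetical functions,
\emph{Ann. of Math.} 76 (1962), 93--136.

\bibitem{EH2} A.-M. Ernvall-Hyt\"onen, A relation between Fourier
coefficients of holomorphic cusp forms and exponential sums,
\emph{Publ. Inst. Math. (Beograd)} 86 (2009), 97--105.

\bibitem{EH3} A.-M. Ernvall-Hyt\"onen, On certain exponential sums related
to $\mathrm{GL}(3)$ cusp forms, \emph{C. R. Math. Acad. Sci. Paris} 348
(2010), 5--8.

\bibitem{EJV} A.-M. Ernvall-Hyt\"onen, J. J\"a\"asaari and E. V. Vesalainen,
Resonances and $\Omega$-results for exponential sums related to Maass forms
for $\mathrm{SL}(n,\mathbb Z)$, \emph{J. Number Theory} 153 (2015),
135--157; arXiv:1405.7190.

\bibitem{FI} J. B. Friedlander and H. Iwaniec, Summation formulae for
coefficients of $L$-functions, \emph{Canad. J. Math.} 57 (2005), 494--505.

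\bibitem{Goldfeld} D. Goldfeld, \emph{Automorphic Forms and $L$-Functions
for the Group $\mathrm{GL}(n,\mathbb R)$}, Cambridge University Press, 2006.

\bibitem{Ivic} A. Ivi\'c, On the ternary additive divisor problem and the
sixth moment of the zeta-function, in \emph{Sieve Methods, Exponential Sums,
and their Applications in Number Theory}, Cambridge University Press, 1997,
205--243.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory},
American Mathematical Society, 2004.

\bibitem{ILS} H. Iwaniec, W. Luo and P. Sarnak, Low lying zeros of families
of $L$-functions, \emph{Publ. Math. IH\'ES} 91 (2000), 55--131.

\bibitem{KP} J. Kaczorowski and A. Perelli, Twists and resonance of
$L$-functions, I, \emph{J. Eur. Math. Soc.} 18 (2016), 1349--1389;
arXiv:1304.4734.

\bibitem{Li} X. Li, The central value of the Rankin--Selberg $L$-functions,
\emph{Geom. Funct. Anal.} 18 (2009), 1660--1695.

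\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions},
\texttt{https://dlmf.nist.gov}.

\bibitem{PK} R. B. Paris and D. Kaminski, \emph{Asymptotics and
Mellin--Barnes Integrals}, Cambridge University Press, 2001.

\bibitem{Qi} Z. Qi, Theory of fundamental Bessel functions of high rank,
\emph{Mem. Amer. Math. Soc.} 267 (2020), no.~1303; arXiv:1612.03553.

\bibitem{RY} X. Ren and Y. Ye, Resonance and rapid decay of exponential sums
of Fourier coefficients of a Maass form for $\mathrm{GL}_m(\mathbb Z)$,
\emph{Sci. China Math.} 58 (2015), 2105--2124; arXiv:1411.6022.

\end{thebibliography}

\end{document}
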